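\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Hor}{\mathrm{H}^{\nabla}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kb}{\overline{k}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sR}{\mathcal{R}}
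\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\arr}{\longrightarrow}

\begin{document}
\title[Orbit polynomials and $F$-divided sheaves]{An orbit polynomial bounds the monodromy of a trivializable $F$-divided sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonini and Zhang proved that an $F$-divided sheaf on a geometrically unibranch, geometrically connected stack of finite type over a field of characteristic $p>0$ is essentially finite once a dominant map of finite type trivializes it. We give a short proof of this theorem, and of its companion for flat maps, in their original generality. Finiteness of the monodromy is read off from one polynomial with horizontal coefficients, and a valuation argument shows that these coefficients have no poles.
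\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth connected projective variety over an algebraically closed field. Finiteness properties of a vector bundle on $X$ can often be recognized from the maps that trivialize it. Finite \'etale covers detect representations of the \'etale fundamental group \cite{LS}, and torsors under finite group schemes detect Nori's essentially finite bundles \cite{Nori}. Biswas and dos Santos \cite{BDS} showed that arbitrary proper surjections trivialize no further bundles, and Antei and Mehta \cite{AM} extended this to normal $X$.

Over a field $k$ of characteristic $p>0$, Tonini and Zhang \cite{TZ2} removed properness by working with the categories $\Fdiv(\sX/k)$ and $\Fdiv_\infty(\sX/k)$ of $F$-divided sheaves, recalled in \ref{def}. For a map $f\colon\sU\arr\sX$, let $\Fdiv(\sX/k)_f$ consist of the objects which become trivial on $\sU$, and let $\Fdiv_\infty(\sX/k)_f$ be the Tannakian subcategory that such objects generate in $\Fdiv_\infty(\sX/k)$. We give a simpler proof of their two main theorems.

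\begin{main}\label{thmI}
Let $\sX$ be an algebraic stack of finite type over $k$, and suppose it is geometrically connected (resp.\ reduced and inflexible). Every essentially finite object of $\Fdiv(\sX/k)$ (resp.\ $\Fdiv_\infty(\sX/k)$) becomes trivial on a surjective finite \'etale (resp.\ finite flat) cover of $\sX$.

In the other direction, let $f\colon\sU\arr\sX$ be flat and surjective, with $\sU$ of finite type over $k$. Then $\Fdiv(\sX/k)_f$ (resp.\ $\Fdiv_\infty(\sX/k)_f$) is a Tannakian subcategory. Its gerbe is finite \'etale (resp.\ profinite) in each of the following cases:
\begin{enumerate}
\item $f$ is proper;
\item $f$ has geometrically connected fibers, and then $\Fdiv(\sX/k)_f=\Vect(k)$;
\item $\sU$ is geometrically irreducible.
\end{enumerate}
\end{main}

\begin{main}\label{thmII}
Let $\sX$ be as in Theorem \ref{thmI} and geometrically unibranch. The essentially finite objects of $\Fdiv(\sX/k)$ (resp.\ $\Fdiv_\infty(\sX/k)$) are exactly those trivialized by some dominant map of finite type $f\colon\sU\arr\sX$ of algebraic stacks. Moreover, for every such $f$ the gerbe of $\Fdiv(\sX/k)_f$ is finite \'etale.
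\end{main}

In \cite{TZ2}, Theorem \ref{thmII} rests on the fact that restriction to a dense open substack is fully faithful and has image closed under subobjects. That fact is proved using the triviality of $F$-divided sheaves over complete local rings, the analytic irreducibility of excellent unibranch rings, and quasi-coherent $F$-divided sheaves. A base change theorem for Tannakian categories is needed as well. Kindler \cite{Kin} had treated restriction on smooth varieties. Langer and Zhang \cite{LZ1} treat it on $F$-finite unibranch schemes, using alterations and $h$-descent. They also prove an analogue of Theorem \ref{thmII} for overconvergent isocrystals on varieties \cite{LZ2}, by compactification, Stein factorization, inertia groups and proper descent.

We need none of these tools, because we only descend and extend \emph{sections}, never objects or subobjects. Suppose that $s$ is a horizontal basis of $E$ on an irreducible scheme flat over $\sX$. Its conjugates are the bases $sa$, where $a$ runs through a finite group $S$ of constant matrices. The coefficients of
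\[
P(T)=\prod_{a\in S}(T-sa)
\]
are horizontal sections of symmetric powers of $E^{\oplus\operatorname{rk}E}$, and they descend to an open part of $\sX$. They have no poles, since the order of a pole would be divisible by every power of $p$. So the monodromy group fixes $P$ and permutes its roots, and it is therefore finite. Passing to $\kb$ is harmless, since for sections it is a matter of linear algebra.

Several ingredients have a history. The argument that $S$ is a group is adapted from the proof of \cite[Theorem I]{TZ2}. The valuation argument appears, for the unit object, in \cite[Lemma 3.5]{TZ2}; see \cite[\S3]{LZ1} for related local results. The statement it yields here, Theorem \ref{no poles}, is the full faithfulness part of \cite[Theorem 3.1]{TZ2} over $\kb$. Orbit polynomials are classical in invariant theory, and invariants that split into linear factors are a standard tool in differential Galois theory \cite{SU}. Our contribution is the observation that these elementary arguments suffice for the whole proof.

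Section 1 contains the definitions and the foundational results we quote. In Section 2 we construct the polynomial and prove Theorem \ref{thmI}. In Section 3 we prove Theorem \ref{thmII}, and show by an example that Theorem \ref{thmI} fails for general flat surjections. No result of \cite{TZ2} is used.

\section*{Notation}

Throughout, $k$ is a field of characteristic $p>0$ with algebraic closure $\kb$. Algebraic stacks are assumed quasi-separated. For a stack $\sX$ over $k$ we write $F$ for its absolute Frobenius, $\sX^{(i)}$ for its base change along the $i$-th power of the Frobenius of $k$, and
\[
\Xb=(\sX\times_k\kb)_\red.
\]
An object of a tensor category is \emph{trivial} if it is isomorphic to $\one^{\oplus r}$ for some $r$.

\section{Preliminaries}

\begin{defn}\label{def}
An object $E$ of $\Fdiv(\sX/k)$ is a sequence of vector bundles $E_i$ on $\sX^{(i)}$, $i\geq0$, with isomorphisms between $E_i$ and the pullback of $E_{i+1}$ along the relative Frobenius $\sX^{(i)}\arr\sX^{(i+1)}$. Morphisms, tensor products and symmetric powers are defined termwise.

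A \emph{horizontal section} of $E$ is a morphism $\one\arr E$, that is, an element of
\[
\Hor(\sX,E)=\varprojlim_i\Hl^0(\sX^{(i)},E_i).
\]
A \emph{horizontal basis} is an isomorphism $\one^{\oplus r}\arr E$, which we write as a row of $r$ horizontal sections. When a stack $\sY$ over $\kb$ maps to $\sX$, we pull $E$ back to $\Fdiv(\sY/\kb)$ and write $\Hor(\sY,E)$ for the horizontal sections of this pullback.

An object of $\Fdiv_i(\sX/k)$ is a triple $(V,E,\lambda)$ with $V\in\Vect(\sX)$, $E\in\Fdiv(\sX/k)$ and $\lambda\colon F^{i*}V\simeq E_0$. Morphisms are pairs of morphisms compatible with $\lambda$. The category $\Fdiv_\infty(\sX/k)$ is the colimit of these categories along $(V,E,\lambda)\mapsto(V,F^*E,F^*\lambda)$.
\end{defn}

\begin{rmk}\label{tannaka}
We use the following Tannakian generalities (see \cite{De} and \cite[Appendix B]{TZ1}). An object $E$ of a $k$-Tannakian category generates a Tannakian subcategory $\langle E\rangle$, whose gerbe is the \emph{monodromy gerbe} of $E$. By \cite[Corollary 7.10]{BV}, the \emph{essentially finite} objects are those with finite monodromy gerbe, and they form a Tannakian subcategory.

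Given a fiber functor $\omega$ over $\kb$, the tensor automorphisms of $\omega|_{\langle E\rangle}$ form a closed subgroup scheme $G_E\subseteq\GL(\omega E)$. The monodromy gerbe is finite, finite \'etale or trivial exactly when $G_E$ is. For any $E'$ the map $G_{E\oplus E'}\arr G_E$ is faithfully flat, and if it is an isomorphism then $E'\in\langle E\rangle$.
\end{rmk}

A reduced stack $\sX$ of finite type over $k$ is \emph{inflexible} if and only if $k$ is integrally closed in $\Hl^0(\mathcal O_\sX)$, and it is then geometrically connected \cite[Theorem 4.4, Lemma 2.6]{TZ1}. The next statement collects all that we quote about $F$-divided sheaves. These foundations also underlie \cite{TZ2}.

\begin{thm}[{\cite[Theorems 5.8, 5.12, 6.17, Lemma 6.18]{TZ1}}]\label{found}
Let $\sX$ be a connected algebraic stack of finite type over $k$.
\begin{enumerate}
\item[(a)] $\Fdiv(\sX/k)$ is Tannakian over the field $\End(\one)$, which is $k$ if $\sX$ is geometrically connected. Each geometric point $x$ gives a fiber functor $\omega_x\colon E\mapsto x^*E_0$.
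\item[(b)] The restriction $\Fdiv(\sX/k)\arr\Fdiv(\sX_\red/k)$ is an equivalence.
\item[(c)] If $\sX$ is geometrically connected, the monodromy gerbe of an essentially finite object of $\Fdiv(\sX/k)$ is \'etale.
\item[(d)] If $\sX$ is reduced and inflexible, $\Fdiv_\infty(\sX/k)$ is $k$-Tannakian. Its essentially finite objects are those represented by a triple $(V,E,\lambda)$ with $E$ essentially finite.
\end{enumerate}
\end{thm}

From now on $\sX$ is a geometrically connected algebraic stack of finite type over $k$.

\begin{rmk}\label{formal}
Let $f\colon\sU\arr\sX$ be of finite type with $\sU\neq\emptyset$. Pullback to a connected component of $\sU$ commutes with the fiber functors of \ref{found}(a), so it is exact. Trivial objects of a Tannakian category are stable under sums, tensor products, duals and subquotients, and ranks are constant on $\sX$. Hence $\Fdiv(\sX/k)_f$ is a Tannakian subcategory.

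Suppose its gerbe is finite and $\sX$ is reduced and inflexible. An object of $\Fdiv_\infty(\sX/k)$ trivialized by $f$ is represented, for large $i$, by a triple $(V,E,\lambda)$ whose pullback is trivial in $\Fdiv_i(\sU/k)$. Then $f^*E$ is trivial, so the object is essentially finite by \ref{found}(d). Thus all objects of $\Fdiv_\infty(\sX/k)_f$ are essentially finite, and its gerbe is profinite. It is therefore enough to prove the finiteness assertions of Theorems \ref{thmI} and \ref{thmII} for $\Fdiv$.
\end{rmk}

\begin{lem}\label{base change}
For $M\in\Fdiv(\sX/k)$, the $\kb$-vector space $\Hor(\Xb,M)$ is spanned by the image of $\Hor(\sX,M)$.
\end{lem}
\begin{proof}
By \ref{found}(b) and flat base change, an element of $\Hor(\Xb,M)$ is a compatible sequence $t_i\in\Hl^0(\sX^{(i)},M_i)\otimes_k\kb$. Write $t_i=\sum_b t_{i,b}\otimes b$, where $b$ runs through a $k$-basis of $\kb$. The transition maps are $k$-linear, so $(t_{i,b})_i\in\Hor(\sX,M)$ for each $b$. Fiber functors are faithful, so this horizontal section vanishes whenever $t_{0,b}=0$. That is the case for all but finitely many $b$.
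\end{proof}

\section{Trivializations by faithfully flat maps}

We begin with the construction of trivializing covers.

\begin{proof}[Proof of Theorem \ref{thmI}, first part]
Let $E\in\Fdiv(\sX/k)$ be essentially finite of rank $r$. Its monodromy gerbe $\Gamma$ is finite \'etale by \ref{found}(c), so there is a finite \'etale cover $\pi\colon\Spec l\arr\Gamma$ with $l$ a field. Put $A=\pi_*\mathcal O\in\Vect(\Gamma)=\langle E\rangle$. This is a nonzero commutative algebra with nondegenerate trace form, and $E\otimes A\simeq A^{\oplus r}$ as $A$-modules because $\pi^*E$ is free.

Termwise, the $\sU_i=\Spec A_i\arr\sX^{(i)}$ are therefore surjective finite \'etale covers, each the pullback of the next, on which the $E_i$ have compatible bases. Put $\sU=\sU_0$. Since $\sU\arr\sX$ is \'etale, each of the covers $\sU^{(i)}\arr\sX^{(i)}$ is also the pullback of the next. By topological invariance of the \'etale site, pullback along relative Frobenius is fully faithful on finite \'etale covers. So the identity of $\sU$ extends to an isomorphism of the two towers, and $E$ is trivial on $\sU$.

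By \ref{found}(d) it remains to trivialize $(V,E,\lambda)\in\Fdiv_i(\sX/k)$ with $E$ as above. Let $s$ be a horizontal basis of $E$ on $\sU$, with zeroth term $s_0$. Let $\sU'\arr\sU$ classify the bases $b$ of $V$ such that $\lambda(F^{i*}b)=s_0$. Locally $\sU'$ is obtained by adjoining $p^i$-th roots of the entries of an invertible matrix, so it is finite, flat and surjective over $\sU$. The pair $(b,s)$ trivializes $(V,E,\lambda)$ on $\sU'$.
\end{proof}

The converse directions of both theorems come from the following proposition.

\begin{prop}\label{key}
Let $\sW\subseteq\Xb$ be a non-empty open substack, let $\sY\arr\sW$ be a flat surjection of finite type, and put $\sR=\sY\times_\sW\sY$. Assume that
\begin{enumerate}
\item[(A)] $\pr_1(Z)$ is dense in $\sY$ for every connected component $Z$ of $\sR$;
\item[(B)] $\Hor(\Xb,M)\arr\Hor(\sW,M)$ is surjective for every $M\in\Fdiv(\sX/k)$.
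\end{enumerate}
Let $\sC\subseteq\Fdiv(\sX/k)$ be a Tannakian subcategory whose objects become trivial on $\sY$. Then the gerbe of $\sC$ is finite \'etale, and it is trivial if $\sR$ is connected.
\end{prop}

The projections $\sR\arr\sY$ are flat and of finite type, hence open. In particular (A) holds when $\sY$ is irreducible.

\begin{proof}
Let $N<\infty$ be the number of connected components of $\sR$. Fix $y\in\sY(\kb)$ and let $\omega$ be the fiber functor at its image in $\sX$. Let $E\in\sC$ have rank $r$, and let $s$ be a horizontal basis of $E$ on $\sY$.

\emph{The conjugates of $s$.} By \ref{found}(a), applied to the components of $\sR$, we have
\[
\pr_2^*s=(\pr_1^*s)\,c
\]
for a locally constant function $c\colon\sR\arr\GL_r(\kb)$. Its set of values $S$ is non-empty and has at most $N$ elements. If $a,b\in S$, the non-empty open set $\pr_2(c^{-1}(a))$ meets $\pr_1(c^{-1}(b))$ by (A). So at some point of $\sY\times_\sW\sY\times_\sW\sY$ we have $\pr_{12}^*c=a$ and $\pr_{23}^*c=b$, and hence $\pr_{13}^*c=ab$. Thus $S$ is closed under products, and so it is a finite group.

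\emph{The polynomial.} Put $M=E^{\oplus r}$. For $a\in S$ the row $sa$ is a horizontal section of $M$ on $\sY$, so we can form
\[
P(T)=\prod_{a\in S}(T-sa)\ \in\ \Big(\bigoplus_{d\geq0}\Hor(\sY,\Sym^dM)\Big)[T].
\]
Left multiplication by any value of $c$ permutes $S$, so $\pr_1^*P=\pr_2^*P$. By faithfully flat descent of sections along each $\sY^{(i)}\arr\sW^{(i)}$, the coefficients of $P$ are horizontal sections on $\sW$. By (B) and \ref{base change}, each of them is a $\kb$-linear combination of morphisms $\one\arr\Sym^dM$ in $\Fdiv(\sX/k)$.

\emph{The monodromy.} The group $G_E(\kb)$ acts by ring automorphisms on the domain $\Sym(\omega M)$. By what we just proved, it fixes the value of $P$ at $y$, namely
\[
\prod_{a\in S}\big(T-s(y)a\big)\in\Sym(\omega M)[T].
\]
So every $\gamma\in G_E(\kb)$ sends the root $s(y)$ to one of the roots $s(y)a$. Since $s(y)$ is a basis of $\omega E$, its image determines $\gamma$. Hence $|G_E(\kb)|\leq N$. The algebraic group $G_E$ is therefore finite, and by \ref{found}(c) it is \'etale, of order at most $N$.

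Finally choose $E\in\sC$ with $G_E$ of maximal order. For every $E'\in\sC$ the surjection $G_{E\oplus E'}\arr G_E$ is an isomorphism, so $\sC=\langle E\rangle$. This gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}, second part]
By \ref{formal} it suffices to apply \ref{key} to $\sC=\Fdiv(\sX/k)_f$. Take $\sW=\Xb$, so that (B) holds, and let $\sY$ be a connected component of $\sU\times_\sX\Xb$. We check that $\sY\arr\Xb$ is surjective and satisfies (A).

In case (1), the maps $\sY\arr\Xb$ and $\pr_1\colon Z\arr\sY$ are open and closed with connected targets, so they are surjective. In case (2), recall that the source of an open surjection with connected fibers and connected target is connected. Thus $\sY=\sU\times_\sX\Xb$, and $\sR$ is connected and surjects onto $\sY$; this also gives $\sC=\Vect(k)$. In case (3), $\sY=\sU\times_\sX\Xb$ is irreducible.
\end{proof}

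\section{Trivializations over a unibranch base}

A scheme $V$ of finite type over $k$ is \emph{geometrically unibranch} if the normalization map of $V_\red$ is radicial, or equivalently a universal homeomorphism. A stack is geometrically unibranch if it has a smooth atlas with this property. For such stacks condition (B) always holds.

\begin{thm}\label{no poles}
Suppose that $\sX$ is geometrically unibranch, and let $\sW\subseteq\Xb$ be a non-empty open substack. Then $\Hor(\Xb,M)\arr\Hor(\sW,M)$ is bijective for every $M\in\Fdiv(\Xb/\kb)$.
\end{thm}

We deduce Theorem \ref{thmII} before proving this.

\begin{proof}[Proof of Theorem \ref{thmII}]
Theorem \ref{thmI} trivializes essentially finite objects by finite surjections. Conversely, let $f\colon\sU\arr\sX$ be dominant and of finite type. Let $V$ be an integral affine open subscheme of a smooth atlas of $\Xb$. The map $V\arr\sX$ is open, so $\sU\times_\sX V\arr V$ is dominant. In an affine atlas of $\sU\times_\sX V$ choose a reduced irreducible component dominating $V$. By generic flatness it has a non-empty open subscheme $Y$ which is flat over $V$.

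Then $Y\arr\Xb$ is flat, with open image $\sW$, and $Y\arr\sX$ factors through $f$. Condition (A) holds because $Y$ is irreducible, and (B) holds by \ref{no poles}. We conclude by \ref{key}, applied to $\Fdiv(\sX/k)_f$, and by \ref{formal}.
\end{proof}

\begin{ex}
Let $k=\kb$ and let $X\subseteq\mathbb P^2$ be the union of a line and a smooth conic meeting in two points $x_1,x_2$. The open sets $X\setminus\{x_j\}$ are connected, and their intersection has two components. Glue the unit objects on these open sets by $1$ on one component and by $\mu\in k^*$ on the other. We get $L_\mu\in\Fdiv(X/k)$, with $L_\mu\otimes L_\nu\simeq L_{\mu\nu}$. By \ref{found}(a), $L_\mu$ is trivial only for $\mu=1$.

The flat surjection $f\colon\coprod_j(X\setminus\{x_j\})\arr X$ trivializes every $L_\mu$, so the gerbe of $\Fdiv(X/k)_f$ is not finite. If $\mu$ has infinite order, $L_\mu$ is not even essentially finite. Thus Theorem \ref{thmII} needs the unibranch hypothesis. Also, Theorem \ref{thmI} does not extend to all flat surjections, although such an extension was expected in the introduction of \cite{TZ2}. A similar nodal example for isocrystals is given in \cite{LZ2}.
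\end{ex}

The unibranch hypothesis enters only through the following piece of commutative algebra.

\begin{lem}\label{unibranch}
Let $V=\Spec C$ be geometrically unibranch and of finite type over $k$, and let $A$ be a local ring of $\overline V$. Then $A$ is a domain, and there is a power $q$ of $p$ such that $b^q\in A$ for all $b$ in the normalization $B$ of $A$.
\end{lem}
\begin{proof}
Write $(-)_\perf$ for the colimit of a ring along Frobenius. It ignores nilpotents and commutes with localization and tensor products. We may assume $C$ reduced; let $C'$ be its normalization. A finite extension of finitely generated $k$-algebras which induces a universal homeomorphism has some $p^e$-th power of the larger ring inside the smaller one \cite[Proposition 6.6]{Kol}. Hence $C_\perf=C'_\perf$, and this ring is normal. So is
\[
(C\otimes_k\kb)_\perf=C_\perf\otimes_{k_\perf}\kb,
\]
being a filtered colimit of \'etale $C_\perf$-algebras. Thus $A_\perf$ is a normal local domain. It contains the reduced ring $A$, and hence also $B$. Since $B$ is finite over $A$, one $q$ works for all its elements.
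\end{proof}

\begin{proof}[Proof of Theorem \ref{no poles}]
Let $V\arr\sX$ be a geometrically unibranch affine atlas. Then $\overline V\arr\Xb$ is an atlas, and by \ref{unibranch} it is a disjoint union of integral schemes. So the connected stack $\Xb$ is covered by irreducible open substacks, and is therefore irreducible. Every scheme smooth over $\Xb$ is thus reduced and contains the preimage of $\sW$ as a dense open subset. Hence extensions of sections of vector bundles from $\sW$ are unique. In particular local extensions glue and respect the transition maps. It is then enough to show that each term $t_i$ of a section $t\in\Hor(\sW,M)$ is regular at each local ring $A$ of $\overline V$.

Let $B$ and $q$ be as in \ref{unibranch}, and let $K$ be the fraction field of $A$. Since $\kb$ is perfect, the projections identify each $\overline V^{(i)}$ with $\overline V$, and relative with absolute Frobenius. Choose bases of the free $A$-modules $M_i\otimes A$. Then $t_i\in K^n$, and for all $i,j\geq0$
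\begin{equation}\label{frob}
t_i=g_{ij}\,t_{i+j}^{(p^j)}\qquad\text{with }g_{ij}\in\GL_n(A),
\end{equation}
where the exponent is applied to each coordinate.

Let $v$ be the discrete valuation at a height one prime of $B$. Extend it to $K^n$ by taking the minimum over the coordinates; this function is invariant under $\GL_n(A)$. By \eqref{frob} we have $v(t_i)=p^jv(t_{i+j})$ for all $j$, so $v(t_i)$ is $0$ or $\infty$. The Noetherian normal domain $B$ is the intersection in $K$ of these valuation rings, hence $t_i\in B^n$ for every $i$. Now \eqref{frob} with $p^j=q$ gives $t_i\in A^n$.
\end{proof}

\end{document}
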